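\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ramsey}{Ramsey's theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\halts}{{\downarrow}}

\title{A short proof that $\RT^2_2$ does not imply $\WKL$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{computability theory, reverse mathematics, Ramsey's theorem,
PA degree, Mathias forcing, ultrafilter}
\subjclass[2020]{03B30, 03F35, 03D80}

\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that, when $C$ is not of PA degree,
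every set or its complement has an infinite subset $G$ with $G\oplus C$ not of
PA degree. The proof is ordinary Mathias forcing with one greedily chosen
ultrafilter. It also gives $\RCA+\RT^2_2\nvdash\WKL$ directly, without
splitting $\RT^2_2$ into its stable and cohesive parts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Reverse mathematics compares theorems by asking which of them imply which over
the base system $\RCA$; see \cite{Simpson}. One of its benchmarks is $\WKL$,
which adds to $\RCA$ the existence of paths through infinite binary trees. In
computability theory this system corresponds to the PA degrees. We are
concerned with its relation to Ramsey's theorem for pairs.

\begin{definition}
Write $[X]^n$ for the set of $n$-element subsets of $X$. A set $X$ is
\emph{homogeneous} for a coloring $f\colon[\omega]^n\to k$ if $f$ takes a single
value on $[X]^n$.
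\end{definition}

\begin{ramsey}[Ramsey \cite{Ramsey}]
Each coloring $f\colon[\omega]^n\to k$ has an infinite homogeneous set.
\end{ramsey}

For fixed $n$ and $k$ this statement is called $\RT^n_k$. It follows from work
of Jockusch \cite{Jockusch} that $\RT^3_2$ is equivalent to $\ACA$ and that
$\WKL$ does not prove $\RT^2_2$. Seetapun and Slaman \cite{SS} separated
$\RT^2_2$ from $\ACA$. The analysis of Cholak, Jockusch and Slaman \cite{CJS}
reduces many questions about $\RT^2_2$ to finding a weak infinite subset of a
given set or of its complement. Two results of this kind are the following.

\begin{theorem}[Dzhafarov and Jockusch \cite{DJ}]
If $D$ is noncomputable and $A\subseteq\omega$, then some infinite subset of $A$
or of $\overline A$ does not compute $D$.
\end{theorem}

\begin{theorem}[Liu \cite{Liu}]\label{thm:liu}
If $C$ is not of PA degree and $A\subseteq\omega$, then $A$ or $\overline A$ has
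an infinite subset $G$ for which $G\oplus C$ is not of PA degree.
\end{theorem}

Liu's proof forces with $\Pi^{0,C}_1$ classes of partitions. It uses disjunctive
requirements, a combinatorial lemma on incompatible valuations, and a path
through the tree of acceptable parts. Monin and Patey have given two simpler
proofs, which are the closest to ours. In \cite[Section 5]{MP1} a condition
consists of finitely many Mathias conditions together with a largeness class.
In \cite[Section 3]{MP3} it consists of a Mathias condition together with a
large class in which the reservoir must be partition generic, and the proof
rests on the theory of partition genericity developed there.

In all three proofs a condition carries a class of sets that changes during the
construction. Here the choices which that class records are made in advance,
before $A$ is considered, and are stored in an ultrafilter. A condition is then
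just a finite set and a member of the ultrafilter. There are no parts, sides or
valuations to track, and no genericity of the reservoir to maintain. We obtain
the following, where $G\subseteq^*A$ means that $G\setminus A$ is finite.

\begin{theorem}\label{thm:main}
If $C$ is not of PA degree, then there is a nonprincipal ultrafilter $\U$ on
$\omega$ with this property: for all $A_0,A_1,\ldots\in\U$ there is an infinite
$G\subseteq A_0$ such that $G\subseteq^*A_s$ for every $s$ and $G\oplus C$ is not
of PA degree.
\end{theorem}

Theorem \ref{thm:liu} follows at once: let every $A_s$ be whichever of $A$ and
$\overline A$ belongs to $\U$.

The ingredients have the following sources. Our hypergraphs that are not
finitely colorable are a concrete form of the $\Sigma^0_1$ largeness classes of
\cite{MP1}. The use of the hypothesis on $C$ in Case ii of
Section \ref{sec:R} comes from \cite[Section 5]{MP1}, which simplifies Liu's
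argument. The greedy choice in Section \ref{sec:U} is the one by which Monin and
Patey \cite{MP2} build minimal largeness classes in order to control iterated
jumps. Forcing with an ultrafilter goes back to Mathias \cite{Mathias}. Our
contribution is the observation that, combined in this order, these ideas make
the rest of the machinery unnecessary. No result of these papers is used in the
proof.

\begin{corollary}[Liu \cite{Liu}]
$\RCA+\RT^2_2$ does not prove $\WKL$.
\end{corollary}

\begin{proof}
Let $C$ be not of PA degree, let $f\colon[\omega]^2\to2$ be $C$-computable, and
take $\U$ from Theorem \ref{thm:main}. As in the usual ultrafilter proof of
Ramsey's theorem, choose $c(x)<2$ for each $x$, and then $i<2$, so that
\[
A_{x+1}=\{y>x: f(\{x,y\})=c(x)\}\in\U
\quad\text{and}\quad
A_0=\{x:c(x)=i\}\in\U .
\]
Let $G$ be given by the theorem. For each $x\in G$ we have $f(\{x,y\})=i$ for
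almost all $y\in G$. So $G\oplus C$ computes an infinite homogeneous set, by
repeatedly taking the next element of $G$ that has color $i$ with all those
taken before.

Iterating, we get $\emptyset=C_0\leq_T C_1\leq_T\cdots$, none of PA degree, such
that every $2$-coloring of pairs computable from some $C_s$ has an infinite
homogeneous set computable from some $C_t$. The Turing ideal generated by the
$C_s$ is an $\omega$-model of $\RCA+\RT^2_2$. It contains no set of PA degree, so
it does not satisfy $\WKL$.
\end{proof}

Section \ref{sec:prelim} fixes notation and the requirements, and
Section \ref{sec:first} motivates the construction. Section \ref{sec:forcing}
derives Theorem \ref{thm:main} from two lemmas, which are proved in
Sections \ref{sec:U} and \ref{sec:R}.

\section{Preliminaries}\label{sec:prelim}

Let $\Phi_0,\Phi_1,\ldots$ be the standard list of $\{0,1\}$-valued Turing
functionals; an omitted oracle is empty. A total function $h\colon\omega\to2$ is
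\emph{2-DNR} if $h(n)\neq\Phi_n(n)$ whenever $\Phi_n(n)\halts$. We use the
standard fact that a set is of PA degree iff it computes a 2-DNR function (see
\cite{Hirschfeldt}). Fix $C$ not of PA degree. The requirements on $G$ are
\[
R_e:\quad \Phi_e^{G\oplus C}\text{ is not a 2-DNR function.}
\]
The letters $\sigma,\tau,\rho,\beta$ denote finite subsets of $\omega$.

\begin{definition}
A \emph{hypergraph} is a set $H$ of finite subsets of $\omega$, called its
\emph{edges}. A set is \emph{$H$-free} if it includes no edge of $H$. We say that
$H$ is \emph{$k$-colorable} if $\omega$ can be partitioned into $k$ (possibly
empty) $H$-free sets, and \emph{finitely colorable} if this holds for some $k$.
The \emph{product} of two hypergraphs is
\[
B\cdot H=\{\beta\cup\rho:\beta\in B,\ \rho\in H\}.
\]
\end{definition}

Products of $C$-c.e.\ hypergraphs are $C$-c.e., uniformly. The first fact below
is immediate from the definition.

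\begin{fact}\label{fact:product}
A set is $(B\cdot H)$-free iff it is $B$-free or $H$-free.
\end{fact}

\begin{fact}\label{fact:compact}
For $C$-c.e.\ $H$, the statement ``$H$ is not $k$-colorable'' is
$\Sigma^{0,C}_1$, uniformly in $k$ and an index for $H$.
\end{fact}

\begin{proof}
By compactness of $k^\omega$, the statement holds iff some finite subset of $H$
is not $k$-colorable. For a finite set of edges this is decidable.
\end{proof}

\section{First step}\label{sec:first}

This section is only motivation. To meet a single requirement $R_e$, consider
the hypergraph $H$ of those $\rho$ for which
$\Phi_e^{\rho\oplus C}(n)\halts=\Phi_n(n)\halts$ for some $n$.

\smallskip
\textbf{Case i.} If $H$ is not finitely colorable, then in every finite
partition of $\omega$ some part includes an edge, and we can begin $G$ with
that edge.

\smallskip
\textbf{Case ii.} If $H$ is $k$-colorable, then the hypothesis on $C$ will yield
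an $n$ and a partition of $\omega$ into $k^2$ parts such that
$\Phi_e^{G\oplus C}(n)$ diverges whenever $G$ lies within one part.

\smallskip
The obstacle to iterating this is that the part offered in Case i need not be
the part to which we are already committed. An ultrafilter selects a part from
every partition coherently, so we choose one that favors Case i as often as it
can. At any point the earlier choices are summed up by a single $C$-c.e.\
hypergraph $B$, and multiplying by $B$ does not disturb Case ii.

\section{Ultrafilter forcing}\label{sec:forcing}

Let $\U$ be a nonprincipal ultrafilter on $\omega$.

\begin{definition}
A \emph{condition} is a pair $(\sigma,X)$ with $X\in\U$. A set $G$
\emph{satisfies} it if $\sigma\subseteq G\subseteq\sigma\cup X$. It
\emph{forces} $R_e$ if every set satisfying it meets $R_e$. A condition
$(\tau,Y)$ \emph{extends} $(\sigma,X)$ if
$\sigma\subseteq\tau\subseteq\sigma\cup X$ and $Y\subseteq X$.
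\end{definition}

\begin{definition}
A hypergraph $H$ is \emph{$\U$-unavoidable} if no member of $\U$ is $H$-free.
\end{definition}

\subsection{The general plan}
One lemma chooses the ultrafilter and the other meets the requirements.

\begin{lemma}\label{lem:U}
There is a nonprincipal ultrafilter $\U$ such that every $C$-c.e.\ hypergraph
$H$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $H$ is $\U$-unavoidable.
\item[(ii)] $B\cdot H$ is finitely colorable for some $\U$-unavoidable
$C$-c.e.\ hypergraph $B$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:R}
For $\U$ as in Lemma \ref{lem:U} and any $e$, each condition has an extension
forcing $R_e$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\U$ from Lemma \ref{lem:U}, let $A_0,A_1,\ldots\in\U$, and put
$(\sigma_0,X_0)=(\emptyset,A_0)$. Given $(\sigma_s,X_s)$, take an extension
$(\tau,Y)$ forcing $R_s$. Since $Y$ is infinite, we can pick
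$x\in Y\setminus\tau$ and put
\[
(\sigma_{s+1},X_{s+1})=(\tau\cup\{x\},\ Y\cap A_{s+1}).
\]
The set $G=\bigcup_s\sigma_s$ is infinite and satisfies every condition used. So
it meets every $R_s$, and $G\subseteq\sigma_s\cup A_s$ for all $s$. In
particular $G\subseteq A_0$.
\end{proof}

\section{Proof of Lemma \ref{lem:U}}\label{sec:U}

\begin{proof}
List the $C$-c.e.\ hypergraphs as $K_0,K_1,\ldots$. Let $B_0=[\omega]^2$ and
\[
B_{s+1}=
\begin{cases}
B_s\cdot K_s & \text{if $B_s\cdot K_s$ is not finitely colorable,}\\
B_s & \text{otherwise.}
\end{cases}
\]
Each $B_s$ is $C$-c.e.\ and not finitely colorable. (We do not need the sequence
to be effective.) By Fact \ref{fact:product}, every $B_s$-free set is
$B_{s+1}$-free.

Call a set \emph{small} if it is $B_s$-free for some $s$. Any finitely many small
sets are $B_s$-free for a common $s$, so they do not cover $\omega$. Hence some
ultrafilter $\U$ contains the complements of all small sets. It is nonprincipal
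because singletons are $B_0$-free, and every $B_s$ is $\U$-unavoidable.

Now let $H=K_s$. If $B_s\cdot H$ is finitely colorable, then (ii) holds.
Otherwise $B_s\cdot H=B_{s+1}$ is $\U$-unavoidable, and (i) holds by
Fact \ref{fact:product}.
\end{proof}

\section{Forcing $R_e$}\label{sec:R}

\begin{proof}[Proof of Lemma \ref{lem:R}]
Fix $e$ and a condition $(\sigma,X)$. For $n\in\omega$ and $i<2$ put
\[
H_{n,i}=\{\rho:\Phi_e^{(\sigma\cup\rho)\oplus C}(n)\halts=i\},
\qquad
H=\bigcup\{H_{n,i}:\Phi_n(n)\halts=i\}.
\]
The $H_{n,i}$ are uniformly $C$-c.e., so $H$ is $C$-c.e.\ and
Lemma \ref{lem:U} applies to it.

\medskip
\textbf{Case i.} $H$ is $\U$-unavoidable.

Then there are $\rho\subseteq X$ and $n$ with
$\Phi_e^{(\sigma\cup\rho)\oplus C}(n)\halts=\Phi_n(n)\halts$. Let $u$ exceed the
use of the computation on the left. The extension
$(\sigma\cup\rho,\,X\setminus[0,u))$ preserves that computation, so it forces
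$R_e$.

\medskip
\textbf{Case ii.} $B\cdot H$ is $k$-colorable for some $k$ and some
$\U$-unavoidable $C$-c.e.\ hypergraph $B$.

By Fact \ref{fact:compact}, the two sets
\[
W_i=\{n: B\cdot H_{n,i}\text{ is not $k$-colorable}\}\qquad(i<2)
\]
are $C$-c.e. If $\Phi_n(n)\halts=i$, then $B\cdot H_{n,i}\subseteq B\cdot H$, so
$n\notin W_i$. If $W_0\cup W_1$ were all of $\omega$, then $C$ would therefore
compute a 2-DNR function: on input $n$, output the first $i$ for which $n$
appears in $W_i$. So we can fix $n\notin W_0\cup W_1$.

For each $i<2$, partition $\omega$ into $k$ sets that are
$(B\cdot H_{n,i})$-free, and let $Y_i$ be the part that belongs to $\U$. Since
$Y_i$ is not $B$-free, it is $H_{n,i}$-free by Fact \ref{fact:product}.

The extension $(\sigma,\,X\cap Y_0\cap Y_1)$ forces $R_e$. Indeed, suppose that
$G$ satisfies it and $\Phi_e^{G\oplus C}(n)\halts=i$. For $u$ above the use of
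this computation and above the elements of $\sigma$, the set
$(G\cap[0,u))\setminus\sigma$ is an edge of $H_{n,i}$ included in $Y_i$, which is
impossible. So $\Phi_e^{G\oplus C}(n)$ diverges.
\end{proof}

\begin{remark}
Theorem \ref{thm:liu} does not need the ultrafilter, or the axiom of choice. One
can instead allow as reservoirs all sets that are not finite unions of small
sets. Either $A$ or $\overline A$ is such a set, and every such set is infinite
and includes an edge of each $B_s$. In Case ii the two partitions cut $X$ into
$k^2$ pieces, at least one of which is again such a set, and this piece
replaces $X\cap Y_0\cap Y_1$.
\end{remark}

\end{document}
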